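\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sep}{\mathrm{Sep}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Cut}{Cut}

\title{A short proof of the existence of the Minkowski content\\ of Brownian cut points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Holden, Lawler, Li and Sun proved that the cut points of Brownian motion in $\R^2$ and $\R^3$ have a finite, non-trivial Minkowski content, and that the one- and two-point Green's functions exist with power-law errors. We give a short proof of these theorems. Besides classical facts about Brownian motion, it uses only Lawler's 1996 up-to-constants estimate and dimension formula. The coupling of conditioned paths is replaced by a cancellation between two independent copies of the system.
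\end{abstract}

\section{Introduction}

A time $t$ is a \emph{cut time} of a curve $\gamma:[0,t_\gamma]\to\R^d$ if $\gamma[0,t)\cap\gamma(t,t_\gamma]=\emptyset$, and $\gamma(t)$ is then a \emph{cut point}. The cut points form a compact set $\A=\A_\gamma$. For a Brownian motion $W$, theorems of Dvoretzky, Erd\H{o}s and Kakutani \cite{DEK,DEK2} say that every time is a cut time if $d\ge4$, and that no interior time is one if $d=1$. From now on $d\in\{2,3\}$. In these dimensions Burdzy \cite{Bur} showed that cut points exist, and Lawler \cite{Law96} proved the following for the intersection exponent $\xi=\xi_d\in(0,2)$. Put $\eta=\xi+d-2$ and $\delta=d-\eta$.
\begin{itemize}
\item[(L1)] Start two independent Brownian motions at independent uniform points of the unit sphere and stop them at radius $e^t$, $t\ge0$. They are disjoint with probability $\asymp e^{-\xi t}$.
\item[(L2)] Almost surely, the set of cut points of $W[0,1]$ has Hausdorff dimension $\delta$.
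\end{itemize}
Other proofs of (L1) are in \cite{LSWsharp} for $d=2$ and \cite{LV} for $d=3$. The value $\xi_2=5/4$ was found in \cite{LSW2}, but we do not need it.

Holden, Lawler, Li and Sun \cite{HLLS} strengthened (L2) to the existence of the Minkowski content. Their argument starts from three separation lemmas, from the quasi-invariant law of two non-intersecting paths \cite{Law95,Law98}, and from exponential convergence to that law, which is proved by coupling conditioned paths \cite{LSWan,LV}. To these it adds a measure on doubly infinite paths, a joint coupling at two points, and a second moment argument for positivity. The same scheme was later adapted to random walk in \cite{GLPS}. Here we deduce their theorems directly from (L1) and (L2).

We now state the results. Let $\e$ be the first coordinate vector, and let $\mu=\mu_{0,\e}$ be the Brownian path measure from $0$ to $\e$, defined in Section~\ref{sec:paths}. For a bounded set $A$ write
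\[
\Cont_\delta(A;s)=e^{(d-\delta)s}\Vol\{z:\dist(z,A)\le e^{-s}\},\qquad \Cont_\delta(A)=\lim_{s\to\infty}\Cont_\delta(A;s),
\]
when the limit exists. Set
\[
J_s(z)=e^{\eta s}\,1\{\dist(z,\A)\le e^{-s}\},\qquad J_{s,V}=\int_VJ_s(z)\,dz,\qquad J_V=\lim_{s\to\infty}J_{s,V}.
\]

\begin{thm}\label{thm1}
There are $c_d,u>0$ such that, if $e^{-b}=\dist(z,\{0,\e\})>0$ and $s\ge b+1$, then
\[
\mu[J_s(z)]=G(z)\,[1+O(e^{(b-s)u})],\qquad G(z)=c_d\,|z|^{-\eta}|z-\e|^{-\eta}.
\]
\end{thm}

\begin{thm}\label{thm2}
There is $u>0$ such that, if $0<e^{-b}=|z-w|\le\frac12\dist(\{z,w\},\{0,\e\})$ and $s,s'\ge b+1$, then
\[
\mu[J_s(z)J_{s'}(w)]=G(z,w)\,[1+O(e^{(b-s\wedge s')u})]
\]
for a function $G(z,w)\asymp G(z)\,|z-w|^{-\eta}$.
\end{thm}

Let $\D$ be the family of half-open dyadic cubes $V$ of side at most $1/2$ with $\dist(V,\{0,\e\})\ge2\diam V$. Theorem~\ref{thm2} applies to any two distinct points of such a cube.

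\begin{thm}\label{thm3}
Let $V$ be a bounded Borel set with $\Cont_{d-\epsilon}(\partial V)=0$ for some $\epsilon>0$. Then $\mu$-almost everywhere $\Cont_\delta(\A\cap V)$ and $J_V$ exist, are finite and are equal, and $\Cont_\delta(\A\cap\partial V)=0$. In particular this holds simultaneously for all $V\in\D$. Moreover,
\[
\mu[J_V]=\int_VG(z)\,dz,\qquad\text{and}\qquad \mu[J_V^2]=\int_V\int_VG(z,w)\,dz\,dw<\infty\quad\text{if }V\in\D.
\]
Finally, $0<\Cont_\delta(\A)<\infty$ holds $\mu$-almost everywhere, and almost surely for $W[0,T]$ with $T>0$ fixed.
\end{thm}

These statements contain Theorems 1.1--1.3 of \cite{HLLS}. The uniformity of the constants in Theorem~\ref{thm2} and the almost sure positivity in Theorem~\ref{thm3} are small additions. We do not treat the variants for subdomains and excursions given at the end of that paper.

Three ideas shorten the proof. The first concerns the semigroup $P_t$ that extends two paths by $t$ scales, kills them if they meet, and multiplies by $e^{\xi t}$. By (L1) it is bounded. We run two independent copies and test them against an antisymmetric function. Once both copies have passed through one fixed pair of tubes they are nearly exchangeable, and their contribution cancels. Boundedness alone forces most of the weight through these tubes. This gives convergence without a rate, and a Doeblin--Fortet inequality makes the rate exponential.

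Second, we allow the two paths to have arbitrary, possibly overlapping, obstacles. A cut point near $w$ then becomes just another obstacle in the one-point problem at $z$, so the two-point estimate needs no new mixing argument. Third, positivity comes from the rate: if the limiting constant were zero, the dimension would be less than $\delta$.

Several ingredients are borrowed. The splitting of paths at first and last visits, and the use of inversion to find $G(z)$, follow \cite{HLLS}. The $L^2$ argument in Section~\ref{sec:content} is that of Lawler and Rezaei \cite{LR}, as in \cite{HLLS}. A transfer operator on functions that depend weakly on the remote past was used in \cite{LSWan}. Proposition~\ref{prop:gap} is a version of the convergence theorems of \cite{LSWan,LV}, and Lemmas~\ref{lem:DF} and~\ref{lem:gate} have close relatives in \cite{LV}. Inequalities like \eqref{eq:DF} go back to \cite{DF}, splitting off part of a kernel is a standard device \cite{Num}, and so is the use of $2\times2$ minors in Perron--Frobenius theory. What is new here is the way these tools are combined.

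Section~\ref{sec:paths} collects facts about path measures, Section~\ref{sec:gap} proves the sharp estimate for one ball, and Section~\ref{sec:proofs} proves the theorems. We write $B(z,r)$ for a closed ball and $\B_k=B(0,e^k)$. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $d$ unless we say otherwise. The exponent $u\in(0,\delta)$ may decrease from one statement to the next.

\section{Brownian path measures}\label{sec:paths}

Let $\mu_{x,y}=\int_0^\infty\mu_{x,y,t}\,dt$, where $\mu_{x,y,t}$ is the Brownian bridge law from $x$ to $y$ in time $t$ multiplied by the heat kernel. Its mass is $1/(2\pi|x-y|)$ if $d=3$ and infinite if $d=2$. We identify paths that differ by a time change, and write $\oplus$ for concatenation. Since $\int\mu_{0,y}\,dy=\int_0^\infty\mathrm{Law}(W[0,T])\,dT$, a property invariant under similarities holds $\mu$-almost everywhere if and only if it holds almost surely for $W[0,1]$. In particular (L2) holds for $\mu$.

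We recall the classical facts that we use; see \cite[Chapter 5]{LawBook} and \cite{Mai} for background.

\smallskip\noindent\emph{Splitting at a sphere.} The reversal of $\mu_{x,y}$ is $\mu_{y,x}$. On the event that a stopping time $\tau$ occurs before the end of the path, $\mu_{x,y}$ is obtained by running $W$ from $x$ until $\tau$ and appending a path from $\mu_{W(\tau),y}$. Thus we may split a path that meets a sphere $S$ at its first and last visits to $S$, as $\alpha\oplus\omega\oplus\beta$. Then $\alpha$ and the reversal of $\beta$ are independent Brownian motions from $x$ and $y$ stopped on $S$, restricted to the event that they reach $S$. Given their endpoints $x_1,x_2$, the piece $\omega$ has measure $\mu_{x_1,x_2}$.

\smallskip\noindent\emph{M\"obius covariance.} For a M\"obius map $\psi$,
\begin{equation}\label{eq:mob}
\psi\circ\mu_{x,y}=\Big(\frac{|\psi(x)-\psi(y)|}{|x-y|}\Big)^{d-2}\mu_{\psi(x),\psi(y)}.
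\end{equation}
The image of Brownian motion from $x$ stopped on a sphere is Brownian motion from $\psi(x)$ stopped on the image sphere, weighted by $(|\psi'(x)|/|\psi'(x_1)|)^{(d-2)/2}$, where $x_1$ is the original endpoint.

\smallskip\noindent\emph{Crossings.} Let $S,S'$ bound disjoint closed balls. A \emph{crossing} is a path from $S$ to $S'$ that meets $S\cup S'$ only at its ends. The Brownian excursion measure $\n$ on crossings is finite. Write $p,q$ for the initial and final points of a crossing $\chi$. If we sum over the crossings $\chi$ made by Brownian motion from $x$, the path up to the end of $\chi$ has measure $\int\mu_{x,p}\oplus\chi\;\n(d\chi)$. (Apply the last-exit decomposition to the $j$th crossing. Summing over $j$ rebuilds $\mu_{x,p}$, sorted by its number of crossings.) Hence $\mu_{x,y}$ with one marked crossing is
\begin{equation}\label{eq:cross}
\int\mu_{x,p}\oplus\chi\oplus\mu_{q,y}\;\n(d\chi).
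\end{equation}

\noindent\emph{Tubes.} Brownian motion stays in a given open tube around a curve with positive probability, locally uniformly in its starting point. If the tube ends with a ball centred on a sphere where the motion is stopped, the endpoint has a density bounded below on any smaller concentric cap. The measure $\n$ also gives positive mass to a tube around a crossing segment.

\smallskip
For closed sets $K_1,K_2$, call $t$ a cut time \emph{relative to} $(K_1,K_2)$ if it is a cut time and $\gamma[0,t)\cap K_2=\gamma(t,t_\gamma]\cap K_1=\emptyset$. Let $\Cut_{K_1,K_2}(B)$ be the event that $\gamma(t)\in B$ for some such $t$. We drop the subscripts when both sets are empty. A cut time of a path is a cut time of every subpath containing it. More precisely, an interior time of $\omega$ is a cut time of $\alpha\oplus\omega\oplus\beta$ relative to $(K_1,K_2)$ if and only if
\begin{equation}\label{eq:concat}
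\alpha\cap\beta=\alpha\cap K_2=\beta\cap K_1=\emptyset\quad\text{and it is a cut time of $\omega$ relative to }(K_1\cup\alpha,K_2\cup\beta).
\end{equation}

The next notion deals with recurrence in the plane. Let $\mathcal R$ be an open spherical shell. If $d=2$, a path is \emph{unwound} in $\mathcal R$ if no subpath is a loop in $\mathcal R$ that winds around its centre. If $d=3$, every path is called unwound. A path that avoids a curve crossing $\mathcal R$ is unwound in $\mathcal R$. Therefore \emph{a path with both ends on one side of $\mathcal R$ and a cut point on the other side is unwound in $\mathcal R$}.

\begin{lemma}\label{lem:unw}
\emph{(a)} There is $\kappa>0$ such that, for $k\ge0$, Brownian motion from $\partial\B_0$ reaches $\B_{-k}$ along a path unwound in $\{e^{-k}<|v|<1\}$ with probability $O(e^{-\kappa k})$.

\emph{(b)} For fixed $\mathcal R$ and $c>0$, the mass $\mu_{x,y}[\text{unwound in }\mathcal R]$ is bounded over $|x-y|\ge c$, $|y|\le1/c$.
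\end{lemma}

\begin{proof}
For $d=3$, use the hitting probability $e^{-k}$ and the total mass of $\mu_{x,y}$. Let $d=2$. In each of $\lfloor k\rfloor$ disjoint annuli the motion has a fixed chance of making a loop, which gives (a). For (b), we may assume that $c$ is much smaller than the width of $\mathcal R$. Let $\tau_1,\tau_2,\dots$ be the successive visits to $B(y,c/2)$ that are separated by exits from $B(y,c)$. Between two of them there is a fixed chance of a winding loop in $\mathcal R$. So the probability of being unwound at $\tau_j$ decays geometrically in $j$. After its last $\tau_j$, a path ending at $y$ stays in $B(y,c)$, and such continuations have mass $\pi^{-1}\log2$. Sum over $j$.
\end{proof}

\section{Sharp asymptotics for non-intersecting Brownian paths}\label{sec:gap}

A \emph{configuration} $X=(K_1,K_2,x_1,x_2)$ consists of two compact \emph{obstacles} $K_i\subset\B_0$, which may be empty or overlap, and two distinct points $x_i\in\partial\B_0$. Run independent Brownian motions from $x_1,x_2$, and let $\Gamma^i_t$ be their traces until they reach $\partial\B_t$. Define
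\[
A_t(X)=\{\Gamma_t^1\cap\Gamma_t^2=\Gamma_t^1\cap K_2=\Gamma_t^2\cap K_1=\emptyset\}.
\]
Let $X_t$ consist of the sets $K_i\cup\Gamma^i_t$ and the two new endpoints, all scaled by $e^{-t}$. By the strong Markov property,
\[
P_tf(X)=e^{\xi t}\,\E[f(X_t);A_t(X)]
\]
is a semigroup of positive kernels. Put $g_t=P_t1$ and $g=\limsup_{n\to\infty}g_n$. Enlarging the obstacles decreases these functions. The Poisson kernel from $\partial\B_0$ to $\partial\B_1$ is bounded, so the upper bound in (L1) holds for all starting points. Using also $g_{t+t'}=P_tg_{t'}$, we get
\begin{equation}\label{eq:bdd}
g\lesssim g_t\lesssim1\qquad(t\ge0).
\end{equation}

For $k\ge1$, write $X\sim_kX'$ if the two configurations have the same points, the same obstacles outside $\B_{-k}$, and each $K_i$ contains a curve from $x_i$ to $\B_{-k}$. With $\kappa$ from Lemma~\ref{lem:unw}, set
\[
\Lip f=\sup_{k\ge1}\ \sup_{X\sim_kX'}e^{\kappa k}|f(X)-f(X')|,\qquad\|f\|=\|f\|_\infty+\Lip f.
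\]
Call $X$ \emph{$\sigma$-separated} if $\dist(x_1,K_2\cup\{x_2\})\ge\sigma$ and $\dist(x_2,K_1\cup\{x_1\})\ge\sigma$. An example, with $\sigma=2$, is $X^0=(\emptyset,\emptyset,\e,-\e)$.

\begin{prop}\label{prop:gap}
For each $\sigma>0$, the function $g$ is bounded away from zero on $\sigma$-separated configurations. There is $u>0$ such that, for each $f$ with $\|f\|<\infty$, some number $\pi(f)$ satisfies
\[
\|P_tf-\pi(f)g\|_\infty\lesssim e^{-ut}\|f\|\qquad(t\ge0).
\]
\end{prop}

We need three lemmas.

\begin{lemma}\label{lem:DF}
For $t\ge0$,
\begin{equation}\label{eq:DF}
\|P_tf\|\lesssim\|f\|_\infty+e^{-\kappa t}\Lip f.
\end{equation}
In particular $\|g_t\|\lesssim1$ and $\|g\|\lesssim1$.
\end{lemma}

\begin{proof}
Extend $X\sim_kX'$ by the same Brownian motions. If neither motion visits $\B_{-k}$, then $A_t(X)$ and $A_t(X')$ coincide and $X_t\sim_{k+t}X'_t$. This case contributes $O(e^{-\kappa(k+t)}\Lip f)$ to $P_tf(X)-P_tf(X')$.

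Suppose instead that $A_t(X)$ holds and that, say, the first motion visits $\B_{-k}$ between its hitting times of $\partial\B_j$ and $\partial\B_{(j+1)\wedge t}$, for an integer $0\le j<t$. This piece avoids $K_2\cup\Gamma^2_j$, so it is unwound in $\{e^{-k}<|v|<e^j\}$. Apply \eqref{eq:bdd} before and after this step, and Lemma~\ref{lem:unw}(a) during it. The probability is
\[
\lesssim e^{-\xi j}\cdot e^{-\kappa(k+j)}\cdot e^{-\xi(t-j-1)}.
\]
The same holds for $X'$. Summing over $j$ gives a contribution $O(e^{-\kappa k}\|f\|_\infty)$.
\end{proof}

\begin{lemma}\label{lem:sep}
As $\sigma\to0$, $P_t1_{\{\text{not $\sigma$-separated}\}}\to0$ uniformly over configurations and $t\ge1/4$.
\end{lemma}

\begin{proof}
By \eqref{eq:bdd} and the semigroup property it suffices to take $t=1/4$. The old obstacles are then far from the new endpoints. Given the endpoint of one motion, the other is unlikely to come close to it before leaving $\B_{1/4}$, uniformly in the starting point, because points are polar.
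\end{proof}

The third lemma supplies a fixed passage that every separated configuration can enter.

\begin{lemma}\label{lem:gate}
There are obstacles $K_1^*,K_2^*$, an integer $L\ge1$, and a probability measure $\lambda$ on pairs $x=(x_1,x_2)$ with the following properties, where $X_x^*=(K_1^*,K_2^*,x_1,x_2)$.
\begin{itemize}
\item[(a)] $\int g(X_x^*)\,\lambda(dx)>0$.
\item[(b)] For each $\sigma>0$ there is $c_\sigma>0$ such that, for $\sigma$-separated $X$, the measure $P_L(X,\cdot)$ dominates a measure $\Lambda(X,\cdot)$ under which the obstacles lie in $K_1^*,K_2^*$ and the pair of points has distribution $c_\sigma\lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
We first note that $g$ is continuous under thickening. Let $X^j$ be $X$ with each obstacle replaced by its closed $1/j$-neighbourhood in $\B_0$. For fixed $m$ we have $A_m(X^j)\uparrow A_m(X)$ and $X^j_m\sim_mX_m$. Since $g_{m+n}=P_mg_n$, Lemma~\ref{lem:DF} gives
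\[
\limsup_{j\to\infty}\ \sup_n|g_{m+n}(X^j)-g_{m+n}(X)|\lesssim e^{-\kappa m}.
\]
Hence $g(X^j)\to g(X)$.

Now start from empty obstacles and independent uniform points. By (L1) and the reverse Fatou lemma, $e^{\xi M}\E[g(X_M);A_M]\gtrsim1$ for all integers $M\ge1$. Adding $\B_{-M}$ to both obstacles of $X_M$ changes $g$ by $O(e^{-\kappa M})$. So we can fix $M$ such that, with positive probability, the rescaled paths $\Gamma_1,\Gamma_2$ are disjoint and $g(\Gamma_1\cup\B_{-M},\Gamma_2\cup\B_{-M},x)>0$, where $x$ is their pair of endpoints. By thickening, there are then disjoint open sets $U_i\supset\Gamma_i$, each a finite union of rational balls, such that
\[
g(X_x^*)>0\qquad\text{for}\qquad K_i^*=(\overline{U_i}\cap\B_0)\cup\B_{-M}.
\]
There are countably many pairs $(U_1,U_2)$, so one of them works on an event of positive probability. Fix it. On this event the law of $x$ is a non-zero absolutely continuous measure. Fix an outcome $(\Gamma_1,\Gamma_2)$ in the event whose endpoints lie in the support of that measure. Let $\lambda$ be uniform on the product of two small caps around these endpoints. Then (a) holds.

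For (b), take $L=M+1$ and scale a $\sigma$-separated $X$ into $\B_{-L}$. From its $i$th point draw a route that leaves $\B_{-L}$ radially, runs through $\B_{-M}\setminus\B_{-L}$ to the last point of $\Gamma_i$ in $\B_{-M}$, and follows $\Gamma_i$ to $\partial\B_0$. The two routes can be chosen disjoint, even in the plane, since there are only two. Take thin tubes around them, ending with small balls in $U_i$ around the caps. These tubes are disjoint, the $i$th lies in $U_i\cup\B_{-M}$, and by separation it misses the obstacle of the other index. On the event that both motions stay in their tubes, the endpoints have a density bounded below on the caps. The bound is uniform in $X$, because pairs of starting points at distance at least $\sigma$ form a compact set. Thinning this event gives $\Lambda$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
For $\sigma$-separated $X$, monotonicity in the obstacles gives $g_{L+n}(X)\ge c_\sigma\int g_n(X_x^*)\lambda(dx)$. By \eqref{eq:bdd} and Lemma~\ref{lem:gate}(a), this proves the first claim. In particular $g_t(X^0)\asymp1$.

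\smallskip\noindent\emph{Step 1: two copies.} Let $Q_t=P_t\otimes P_t$ act on functions $F(X,Y)$, and let $\Lip F$ be the larger of the Lipschitz constants in the two variables. By \eqref{eq:bdd}, inequality \eqref{eq:DF} also holds for $Q_t$. Moreover $Q_t$ preserves antisymmetry, that is, the relation $F(X,Y)=-F(Y,X)$. We claim that
\begin{equation}\label{eq:soft}
\rho(t):=\sup\{\|Q_tF\|_\infty: F\text{ antisymmetric},\ \|F\|\le1\}\longrightarrow0\qquad(t\to\infty).
\end{equation}

Fix $\sigma>0$ and integers $m\ge1$, $N\ge2$. Set $\Lambda(X,\cdot)=0$ if $X$ is not $\sigma$-separated. If $X$ has points $x$ and obstacles contained in $K_1^*,K_2^*$, put
\[
P_m^*f(X)=e^{\xi m}\,\E[f(X_m);A_m(X_x^*)].
\]
As $A_m(X_x^*)\subset A_m(X)$, we have $P_m^*\le P_m$ as kernels. Define
\[
Q=Q_{L+m},\qquad\Pi=(\Lambda P_m^*)\otimes(\Lambda P_m^*),\qquad R=Q-\Pi.
\]
Then $0\le R\le Q$. Let $\Sep$ be the set of pairs of $\sigma$-separated configurations. The kernel $\Pi$ has two properties:
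\begin{align}
\Pi Q^j1&\ge c_\sigma'\,1_{\Sep}&&\text{for all $j\ge0$, with $c'_\sigma>0$ independent of $j$ and $m$;}\label{eq:i}\\
\|\Pi F\|_\infty&\lesssim e^{-\kappa m}\Lip F&&\text{for antisymmetric $F$.}\label{eq:ii}
\end{align}
For \eqref{eq:i}, monotonicity gives $\Lambda P_m^*g_t(X)\ge c_\sigma\int g_{m+t}(X_x^*)\lambda(dx)\gtrsim c_\sigma$ for separated $X$. For \eqref{eq:ii}, replace $X_m$ in the definition of $P_m^*$ by $(X_x^*)_m$, built from the same Brownian motions. The two are related by $\sim_m$, so doing this in both copies changes $\Pi F$ by $O(e^{-\kappa m}\Lip F)$. What remains is
\[
c_\sigma^2\,1_{\Sep}\iint Q_mF(X_x^*,X_y^*)\,\lambda(dx)\,\lambda(dy),
\]
which vanishes by antisymmetry.

Expanding $Q^N=(R+\Pi)^N$ according to the first factor $\Pi$ gives
\begin{equation}\label{eq:expand}
Q^N=R^N+\sum_{j=0}^{N-1}R^j\,\Pi\,Q^{N-1-j}.
\end{equation}
Apply this to the function $1$. Since $Q^N1\lesssim1$, \eqref{eq:i} yields $\sum_{j<N}R^j1_{\Sep}\lesssim1/c_\sigma'$. For $1\le j<N$, Lemma~\ref{lem:sep} gives
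\[
R^N1\le R^jQ^{N-j}1\lesssim R^j1\le R^j1_{\Sep}+o_\sigma(1),
\]
where $o_\sigma(1)\to0$ as $\sigma\to0$, uniformly in $j$ and $m$. Averaging over $j$, we get $R^N1\lesssim o_\sigma(1)+1/(c_\sigma'N)$. Now apply \eqref{eq:expand} to an antisymmetric $F$ with $\|F\|\le1$. By \eqref{eq:ii} and \eqref{eq:DF},
\[
\rho(N(L+m))\lesssim o_\sigma(1)+\frac1{c_\sigma'N}+Ne^{-\kappa m}.
\]
This is as small as we like if we choose $\sigma$, then $N$, then $m$. Since $\rho(t+t')\lesssim\rho(t)$, \eqref{eq:soft} follows.

\smallskip\noindent\emph{Step 2: the rate.} For antisymmetric $F$, inequality \eqref{eq:DF} applied to $Q_tF$ gives $\|Q_{2t}F\|\lesssim(\rho(t)+e^{-\kappa t})\|F\|$. So some $Q_{t_0}$ has norm at most $1/2$ on antisymmetric functions. Iterating, $\|Q_tF\|\lesssim e^{-ut}\|F\|$ for some $u>0$.

Take $F(X,Y)=f(X)-f(Y)$ and evaluate $Q_tF$ at $Y=X^0$. With $a_t=P_tf(X^0)/g_t(X^0)$, we obtain
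\[
P_tf=a_tg_t+O(e^{-ut}\|f\|).
\]
Applying $P_{t'}$ and evaluating at $X^0$ gives $a_{t+t'}=a_t+O(e^{-ut}\|f\|)$ for all $t'\ge0$. So $a_t$ has a limit $\pi(f)$, and $P_tf=\pi(f)g_t+O(e^{-ut}\|f\|)$. For $f=g_{t'}$ we have $\pi(f)=\lim_tg_{t+t'}(X^0)/g_t(X^0)$, and this equals $1$ because $g_t(X^0)\asymp1$. Hence $g_{t+t'}=g_t+O(e^{-ut})$ uniformly in $t'$. Thus $g_t=g+O(e^{-ut})$, which completes the proof.
\end{proof}

We now pass to cut points. For $s\ge1$ define
\[
\phi_s(X)=e^{\eta s}\mu_{x_1,x_2}\big[\Cut_{K_1,K_2}(\{|v|\ge e^s\})\big].
\]

\begin{prop}\label{prop:cut}
There is $c_*\ge0$ such that $\phi_s=c_*g+O(e^{-us})$, uniformly over configurations and $s\ge1$.
\end{prop}

\begin{proof}
Split at $\partial\B_t$ and use \eqref{eq:concat}. Rescaling the middle piece produces a factor $e^{-(d-2)t}$, and $\eta=\xi+d-2$, so $\phi_{1+t}=P_t\phi_1$. By Proposition~\ref{prop:gap} it suffices to show that $\|\phi_1\|<\infty$.

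A path counted by $\phi_1$ is unwound in $\{1<|v|<e\}$. Stopping it at $\partial\B_1$ and applying Lemma~\ref{lem:unw}(b) to the rest shows that $\phi_1$ is bounded. If $X\sim_kX'$, the events defining $\phi_1(X)$ and $\phi_1(X')$ differ only on paths that visit $\B_{-k}$. If such a path has a relative cut time $t$ with $|\gamma(t)|\ge e$, then $K_1\cup\gamma[0,t]$ and $K_2\cup\gamma[t,t_\gamma]$ both cross $\{e^{-k}<|v|<e\}$. So the path is unwound in this shell. Stop it at $\B_{-k}$. The two parts of Lemma~\ref{lem:unw} then bound the mass by $O(e^{-\kappa k})$.
\end{proof}

We mostly use this result after an inversion. Let $x_1,x_2\in\partial B(z,r)$ be distinct, and let $K_1,K_2$ be closed sets that miss the interior of $B(z,r)$. Let $X$ be the configuration obtained by applying $v\mapsto r(v-z)/|v-z|^2$ and taking closures. By \eqref{eq:mob}, for $\eps\le r/e$,
\begin{equation}\label{eq:ball}
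\mu_{x_1,x_2}\big[\Cut_{K_1,K_2}(B(z,\eps))\big]=r^{2-d}(\eps/r)^\eta\,\big[c_*g(X)+O((\eps/r)^u)\big].
\end{equation}
Splitting at $\partial B(z,r)$, we also get
\begin{equation}\label{eq:upper}
\mu_{x,y}[\Cut(B(z,\eps))]\lesssim r^{2-d}(\eps/r)^\eta\qquad\text{if }\ e\eps\le r\le\dist(z,\{x,y\}).
\end{equation}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm1}}\label{sec:one}

Let $x\ne y$, and suppose $a:=r/\dist(z,\{x,y\})<1$. Define a M\"obius map $\psi$ in two steps. First apply $v\mapsto r(v-z)/|v-z|^2$, which sends $x,y$ into $B(0,a)$. Then apply an automorphism of the unit ball that moves their images to $e^{-t}\e$ and $-e^{-t}\e$. Invariance of the hyperbolic distance gives
\begin{equation}\label{eq:t}
e^{-t}\le a,\qquad\sinh t=\frac{\sqrt{(|x-z|^2-r^2)(|y-z|^2-r^2)}}{r\,|x-y|}.
\end{equation}
The map $e^t\psi$ sends $x,y$ to $\e,-\e$, and $B(z,r)$ to $\{|v|\ge e^t\}\cup\{\infty\}$. If $a\le1/e$, then \eqref{eq:mob} and Proposition~\ref{prop:cut} give
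\[
\mu_{x,y}[\Cut(B(z,r))]=(2/|x-y|)^{d-2}e^{-\eta t}\,[c_*g(X^0)+O(e^{-ut})].
\]

If $c_*$ were zero, then $\mu[\Cut(B(z,r))]=O(r^{\eta+u})$ locally uniformly in $z\notin\{0,\e\}$. Covering by balls of radius $r$ would show that $\A$ has dimension at most $\delta-u$ almost everywhere, contrary to (L2). So $c_*>0$.

By \eqref{eq:t}, $e^{-t}=\dfrac{r|x-y|}{2|x-z||y-z|}\,[1+O(a^2)]$. Hence, for $a\le1/e$,
\begin{equation}\label{eq:one}
\mu_{x,y}[\Cut(B(z,r))]=r^\eta\,G_{x,y}(z)\,[1+O(a^u)],\qquad G_{x,y}(z):=\frac{c_d\,|x-y|^\xi}{|x-z|^\eta|y-z|^\eta},
\end{equation}
where $c_d=2^{-\xi}c_*g(X^0)>0$. Take $x=0$, $y=\e$ and $r=e^{-s}$. \qed

\subsection{Decomposition of paths and two-point bounds}

In this subsection and the next, $|z-w|=1$, and $x\ne y$ are at distance at least $2$ from both $z$ and $w$. Thus $G:=G_{x,y}(z)\asymp G_{x,y}(w)$. Put
\[
S=\partial B(z,3/2),\qquad\Sigma=\partial B(z,1/4),\qquad\Sigma'=\partial B(w,1/4).
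\]
Let $\nu$ be the measure of the two outer pieces $(\alpha_0,\beta_0)$ when $\mu_{x,y}$ is split at $S$, restricted to disjoint pairs. Call such a pair $\sigma$-separated if the endpoint of each piece on $S$ is at distance at least $\sigma$ from the other piece.

\begin{lemma}\label{lem:outer}
For some $\sigma>0$ depending only on $d$, we have $\nu[\text{$\sigma$-separated}]\asymp\nu[1]\asymp G$.
\end{lemma}

\begin{proof}
Use the map $\psi$ of Section~\ref{sec:one} with $r=3/2$. Then $a\le3/4$, so $t\ge1/4$. The point that the automorphism sends to $0$ is the hyperbolic midpoint of two points of $B(0,3/4)$, and so lies in that ball. Hence $\psi$ is Lipschitz outside $S$ and $|\psi'|\asymp1$ on $S$. The image of $\nu$ is therefore comparable to a constant multiple of $P_t(X^0,\cdot)$. Since $g_t(X^0)\gtrsim1$, Lemma~\ref{lem:sep} gives the first comparison. Next, \eqref{eq:concat}, \eqref{eq:ball} and \eqref{eq:one} show that $G\asymp\int g(X)\,d\nu$, where $X$ is the inverted pair. The second comparison follows, because $g$ is bounded above, and bounded below on separated configurations.
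\end{proof}

For $\eps,\eps'\le1/12$, let $E$ be the event that there are cut times $t_1<t_2$ with $\gamma(t_1)\in B(z,\eps)$ and $\gamma(t_2)\in B(w,\eps')$. Let $E_r$ be the event that, for some such times, $\gamma$ visits $B(z,r)$ after $t_2$. Put
\[
\Psi(\eps,\eps')=\frac{\mu_{x,y}[E]}{G\,(\eps\eps')^\eta}.
\]

\begin{lemma}\label{lem:back}
If $\eps\le r\le1/4$, then $\mu_{x,y}[E_r]\lesssim G\,(\eps\eps')^\eta\,r^\kappa$.
\end{lemma}

\begin{proof}
Split at $S$. On $E_r$ the outer pieces are disjoint and the middle piece belongs to $E_r$. By Lemma~\ref{lem:outer}, it suffices to show that $\mu_{x_1,x_2}[E_r]\lesssim(\eps\eps')^\eta r^\kappa$ for $x_1,x_2\in S$.

The path crosses from $\Sigma$ to $\Sigma'$ between $t_1$ and $t_2$. It crosses back between $t_2$ and its visit to $B(z,r)$. Mark two such crossings and apply \eqref{eq:cross} twice. Three pieces remain. The first has a cut point in $B(z,\eps)$ and the second has one in $B(w,\eps')$. By \eqref{eq:upper} with radius $1/4$, their masses are $O(\eps^\eta)$ and $O(\eps'^\eta)$. The third goes from $\Sigma$ to $x_2$ and visits $B(z,r)$. Like the whole path, it is unwound in $\{\eps<|v-z|<3/2\}$. Stopping it at $B(z,r)$, we see from Lemma~\ref{lem:unw} that its mass is $O(r^\kappa)$.
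\end{proof}

\begin{lemma}\label{lem:lower}
$\Psi(\eps,\eps')\gtrsim1$ for all sufficiently small $\eps,\eps'$.
\end{lemma}

\begin{proof}
Take a $\sigma$-separated pair $(\alpha_0,\beta_0)$. Inside $S$, choose three disjoint routes. The first joins the end of $\alpha_0$ to $\Sigma$, the second is the shortest segment from $\Sigma$ to $\Sigma'$, and the third joins $\Sigma'$ to the start of $\beta_0$. Each meets $S\cup\Sigma\cup\Sigma'$ only at its ends. Extend $\alpha_0$ by Brownian motion stopped on $\Sigma$ to get $\alpha$. Extend $\beta_0$ backwards by Brownian motion stopped on $\Sigma'$ to get $\beta$. Take a crossing $\chi$ from $\Sigma$ to $\Sigma'$ under $\n$. Restrict the two extensions and $\chi$ to thin tubes around the routes.

By Lemma~\ref{lem:outer} and compactness, there is a small constant $\sigma'>0$ for which a set of triples of mass $\gtrsim G$ has the following properties. The paths $\alpha,\chi,\beta$ are disjoint. Each of their four ends on $\Sigma\cup\Sigma'$ is at distance at least $3\sigma'$ from the other two paths. Finally, $\dist(\alpha,\Sigma')$ and $\dist(\beta,\Sigma)$ are at least $3\sigma'$.

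Let $p_1$ be the end of $\alpha$ and $p_2$ the start of $\chi$. Join them by a path $\omega$ from $\mu_{p_1,p_2}$. We require $\omega$ to have a cut point in $B(z,\eps)$ relative to $(K_1,K_2)$, where $K_{3-i}$ is the complement of the union of the open balls of radius $1/4$ about $z$ and radius $\sigma'$ about $p_i$. So $\omega$ can leave $B(z,1/4)$ only near $p_1$ before its cut time, and only near $p_2$ after it. These obstacles are separated, so by \eqref{eq:ball} and Proposition~\ref{prop:gap} such paths $\omega$ have mass $\gtrsim\eps^\eta$. Join $\chi$ to $\beta$ in the same way by a path $\omega'$ near $w$, with mass $\gtrsim\eps'^\eta$.

The path $\alpha\oplus\omega\oplus\chi\oplus\omega'\oplus\beta$ lies in $E$ and has exactly one crossing from $\Sigma$ to $\Sigma'$. By \eqref{eq:cross} and splitting at $\Sigma$ and $\Sigma'$, the measure we have built is therefore dominated by $\mu_{x,y}$.
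\end{proof}

\subsection{Proof of Theorem~\ref{thm2}}

Let $e\eps\le r\le1/4$, and split $\gamma=\alpha\oplus\omega\oplus\beta$ at $\partial B(z,r)$. Let $E^\circ$ be the event that $E$ holds with $t_2$ in the piece $\beta$. Then $E\setminus E_r\subset E^\circ\subset E$.

The event $E^\circ$ is exactly of the type covered by \eqref{eq:ball}. Let $\mathcal Y$ be the set of disjoint pairs $(\alpha,\beta)$ such that $\beta$, as a path on its own, has a cut point in $B(w,\eps')$. Let $\beta'$ be the part of $\beta$ after the last such cut time. Given that $\gamma$ has a cut time in $\omega$, a cut time of $\beta$ is one of $\gamma$ precisely when $\omega$ avoids the rest of $\beta$. This condition is weakest for the last cut time. Since $\omega$ almost everywhere misses the initial point of $\beta'$, \eqref{eq:concat} gives, up to a null set,
\begin{equation}\label{eq:exact}
E^\circ=\big\{(\alpha,\beta)\in\mathcal Y,\ \ \omega\in\Cut_{\alpha\cup\beta',\,\beta}(B(z,\eps))\big\}.
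\end{equation}

The mass of $\mathcal Y$ is $O(G\eps'^\eta)$. Indeed, the initial parts of $\alpha$ and of the reversal of $\beta$, up to their first visits to $S$, are disjoint. This has mass $O(G)$ by Lemma~\ref{lem:outer}. The rest of the reversal of $\beta$ is a Brownian motion that has a cut point in $B(w,\eps')$ and afterwards crosses from $\Sigma'$ to $\Sigma$. Marking that crossing and using \eqref{eq:upper} bounds this probability by $O(\eps'^\eta)$.

Now apply \eqref{eq:ball} to \eqref{eq:exact}, and Lemma~\ref{lem:back} to $E\setminus E^\circ$. Neither $\mathcal Y$ nor the obstacles depend on $\eps$. So, with $p=d-2+\eta+u$,
\[
\Psi(\eps,\eps')=H(r,\eps')+O(r^{-p}\eps^u+r^\kappa),\qquad0\le H(r,\eps')\lesssim r^{-p},
\]
where $H$ does not depend on $\eps$. The choice $r=1/4$ shows that $\Psi$ is bounded. For small $\eps$, use the choice $r=\eps^{u/(p+\kappa)}$ both for $\eps$ and for any $\eps_1\le\eps$. After decreasing $u$, we get
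\[
|\Psi(\eps_1,\eps')-\Psi(\eps,\eps')|\lesssim\eps^u\qquad(\eps_1\le\eps\le1/12),
\]
uniformly in $\eps'$. Reversing the path exchanges the roles of $z$ and $w$, so the same holds in the second variable. Hence $\Psi(\eps,\eps')=\Psi_0+O(\eps^u+\eps'^u)$ for a number $\Psi_0$, and $\Psi_0\asymp1$ by Lemma~\ref{lem:lower}.

The same conclusion holds for the event $E'$ that the two cut points occur in the opposite order. On $E\cap E'$ there are three cut times in the order $z,w,z$ or $w,z,w$. So Lemma~\ref{lem:back}, with $r=\eps$, or with $r=\eps'$ and $z,w$ exchanged, gives $\mu_{x,y}[E\cap E']\lesssim G(\eps\eps')^\eta(\eps^\kappa+\eps'^\kappa)$. Therefore, for some $\Psi_1\asymp1$,
\begin{equation}\label{eq:two}
\mu_{x,y}[\Cut(B(z,\eps))\cap\Cut(B(w,\eps'))]=\Psi_1\,G\,(\eps\eps')^\eta\,[1+O(\eps^u+\eps'^u)].
\end{equation}
This extends to all $\eps,\eps'\le1/e$. If one radius exceeds $1/12$, only an upper bound is being asserted, and it follows from \eqref{eq:one} for the other ball.

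For $z,w$ as in Theorem~\ref{thm2}, dilate by $e^b$ and apply \eqref{eq:two} with $\eps=e^{b-s}$ and $\eps'=e^{b-s'}$. By \eqref{eq:mob} and \eqref{eq:one}, this gives the theorem with $G(z,w)=\Psi_1G(z)|z-w|^{-\eta}$. \qed

\subsection{Existence of Minkowski content}\label{sec:content}

\begin{proof}[Proof of Theorem~\ref{thm3}]
\emph{One cube.} Let $D\in\D$ have side $\ell$, let $U\subset D$ be Borel, and suppose $e^{1-s}\le\ell$. On $D$ we have $G(z)\lesssim\ell^{-\eta}$. For $s',s''\in[s,s+1]$ we claim that
\begin{equation}\label{eq:L2}
\mu[J_{s',U}J_{s'',U}]=\int_U\int_UG(z,w)\,dz\,dw+O\big(\ell^{2\delta}(e^{-s}/\ell)^u\big).
\end{equation}
For pairs with $|z-w|\ge e^{1-s}$, Theorem~\ref{thm2} gives an error $O(\ell^{-\eta}e^{-us}|z-w|^{-\eta-u})$. Its integral has the stated size because $u<\delta$. For the other pairs, Theorem~\ref{thm1} gives $\mu[J_{s'}(z)J_{s''}(w)]\lesssim e^{\eta s}\ell^{-\eta}$. These pairs contribute $O(\ell^\delta e^{-\delta s})$ to the left side and to the double integral. This proves \eqref{eq:L2}.

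Expanding $(J_{s',U}-J_{s,U})^2$ and summing over unit steps, we find that $J_{s,U}$ has a limit $\hat J_U$ in $L^2(\mu)$, with
\begin{equation}\label{eq:rate}
\|J_{s,U}-\hat J_U\|_2\lesssim\ell^\delta(e^{-s}/\ell)^{u/2},\qquad\mu[\hat J_U^2]=\int_U\int_UG(z,w)\,dz\,dw\lesssim\ell^{2\delta}.
\end{equation}
All these variables vanish unless $\A$ comes within $\ell/e$ of $D$, and this event has finite measure by Theorem~\ref{thm1}. So the convergence also holds in $L^1$, and $\mu[\hat J_U]=\int_UG$.

\smallskip\noindent\emph{Bounded sets.} Let $V$ be any bounded Borel set; constants may now depend on $V$. The maximal cubes $D$ of $\D$ partition $\R^d\setminus\{0,\e\}$. Those that meet $V$ lie within $O(\ell(D))$ of $\{0,\e\}$, and there are boundedly many of each side length $\ell(D)$. Summing over maximal cubes, put
\[
\hat J_V=\sum_D\hat J_{V\cap D},\qquad J'_{s,V}=\sum_{D:\ \ell(D)\ge e^{1-s}}J_{s,V\cap D}.
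\]
By \eqref{eq:rate}, $\hat J_V\in L^2$ and $\|J'_{s,V}-\hat J_V\|_2\lesssim e^{-us/2}$. The omitted cubes have total volume $O(e^{-ds})$, so $0\le J_{s,V}-J'_{s,V}\lesssim e^{-\delta s}$ for every path. By the Borel--Cantelli lemma, almost everywhere $J_{s,V}\to\hat J_V$ along $s\in j^{-1}\mathbb N$, for every integer $j\ge1$. Since $e^{-\eta s}J_{s,V}$ is monotone in $s$, the full limit $J_V$ exists and equals $\hat J_V$. Monotone convergence gives $\mu[J_V]=\int_VG$, and \eqref{eq:rate} gives the second moment for $V\in\D$.

\smallskip\noindent\emph{The boundary.} Let $N_s$ be the closed $e^{-s}$-neighbourhood of $\partial V$. Both $|J_{s,V}-\Cont_\delta(\A\cap V;s)|$ and $\Cont_\delta(\A\cap\partial V;s)$ are at most $J_{s,N_s}$. By hypothesis $\Vol(N_s)\lesssim e^{-\epsilon s}$. Since $G(z)\lesssim\dist(z,\{0,\e\})^{-\eta}$, Theorem~\ref{thm1} gives
\[
\mu[J'_{n,N_n}]\lesssim\int_{N_n}G\lesssim\Vol(N_n)^{\delta/d}\lesssim e^{-\epsilon\delta n/d}.
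\]
This is summable, so $J_{n,N_n}\to0$ almost everywhere. Also $J_{s,N_s}\le e^\eta J_{n,N_n}$ for $s\in[n,n+1]$. Hence $\Cont_\delta(\A\cap V)=J_V$ and $\Cont_\delta(\A\cap\partial V)=0$.

\smallskip\noindent\emph{Positivity.} As $\A$ is bounded, $\Cont_\delta(\A)=\sum_DJ_D$ is finite almost everywhere. By \eqref{eq:rate} and the Borel--Cantelli lemma, almost everywhere $|J_{n,D}-J_D|\le e^{-un/4}$ for all large $n$. If $J_D=0$, it follows that $\A\cap D$ can be covered by $O(e^{(\delta-u/4)n})$ balls of radius $2e^{-n}$. So $\Cont_\delta(\A)=0$ would force $\A$ to have dimension at most $\delta-u/4$, which (L2) excludes. The property $0<\Cont_\delta(\A)<\infty$ is invariant under similarities, so it passes from $\mu$ to $W[0,T]$.
\end{proof}

\end{document}
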